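\documentclass[11pt,leqno]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Cau}{\mathcal{C}}
\newcommand{\Beu}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\done}{\begin{flushright}$\square$\end{flushright}}

\begin{document}

\title{Decay of the Electric Field for a Two Dimensional Neutral Plasma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Vlasov-Poisson system is considered in the plane, for a neutral
plasma with any finite number of species. No symmetry or smallness is
assumed. Identities derived from the balance of momentum are used to
show that the energy of the electric field tends to zero at least like
$(\log t)^{-1/2}(\log\log t)^3$. No bound that is uniform over bounded
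sets of data can decay faster than $(\log t)^{-2}$.
\end{abstract}

\section{Introduction}

We study the planar Vlasov-Poisson system with $N$ species:
\begin{equation}\label{VP}
\left\{\begin{gathered}
\partial_t f_\alpha+v\cdot\nabla_x f_\alpha
+\frac{e_\alpha}{m_\alpha}E\cdot\nabla_v f_\alpha=0,
\qquad \alpha=1,\dots,N,\\
\rho(t,x)=\sum_\alpha e_\alpha F_\alpha(t,x),\qquad
F_\alpha(t,x)=\int f_\alpha(t,x,v)\,dv,\\
E(t,x)=\int\frac{x-y}{|x-y|^2}\,\rho(t,y)\,dy.
\end{gathered}\right.
\end{equation}
Position $x$ and velocity $v$ range over $\R^2$, and $t\ge0$.
Particles of species $\alpha$ have charge $e_\alpha\in\R$ and mass
$m_\alpha>0$. The data $f_\alpha(0)\in C^1(\R^4)$ are taken to satisfy
\begin{equation}\label{data}
0\le f_\alpha(0)\le R_0,\qquad
\operatorname{supp}f_\alpha(0)\subset\{|(x,v)|\le R_0\},\qquad
\int\rho(0,x)\,dx=0 .
\end{equation}
The last condition makes the field energy finite. Throughout, $C$
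denotes a constant that depends only on $R_0$ and on the charges and
masses. Further dependence is shown by a subscript.

Such data launch a unique global $C^1$ solution, whose support is
bounded on bounded time intervals \cite{UO}. What is known for large
times depends on the dimension. In three dimensions the identity of
Illner and Rein \cite{IR} and Perthame \cite{Per} gives
$\|E(t)\|_2^2=O(t^{-1})$; see also \cite{DR}. Finer asymptotics for
several species are found in \cite{Pan} and \cite{MPB}, for special
classes of solutions or under a decay hypothesis. In one dimension,
Glassey, Pankavich and Schaeffer \cite{GPS} proved that the field of a
neutral plasma with two species tends to zero. The plane is the
borderline case, because there the field energy drops out of the
dissipation in the Illner-Rein-Perthame identity. Planar results are
available for a single species with radial symmetry \cite{BMP}, and for
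small data in an external potential \cite{BVV}. To our knowledge it has
remained open whether the field of a general neutral plasma in the
plane decays. We show that it does, and that
\[
\int|E(t,x)|^2\,dx\le C\,\frac{(\log\log t)^3}{(\log t)^{1/2}},
\qquad t\ge16 .
\]

Our identities resemble that of \cite{GPS}. There the momentum
balance is multiplied by a primitive of the density. The force then
produces the square of the field, the kinetic terms have a sign, and
what is left is a time derivative controlled by the momentum.
Functionals of this kind also appear in the work of Bony \cite{Bon}.
Serre \cite{Ser} obtained related estimates in higher dimensions, but
they use a positive stress tensor, which is lost when charges of both
signs are present. We use the momentum balance in two ways. First, we
apply the Cauchy transform, and the force produces the complex
square of the field. Second, a multiplier is built from the places where
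the mass concentrates. The force then produces the squares of the
charges located there, and the main kinetic term has a favorable sign.

The identities are derived in Section 2. In Section 3 they are used to
bound the field in weak $L^2$, and then to bound its energy at each
length scale. In Section 4 the scales are summed, the decay theorem and
its consequences are proved, and the rate is shown to be necessarily
logarithmic.

\section{The Identities}

We label a particle by $\omega$, which stands for its species and its
initial position and velocity. The set of labels carries the measure
$\mu$, equal to $m_\alpha f_\alpha(0)\,dx\,dv$ on species $\alpha$. Put
$\kappa(\omega)=e_\alpha/m_\alpha$, and let $X(t,\omega)$,
$V(t,\omega)$ be the characteristics. Define
\[
\tau=\log(1+t),\qquad Y=\frac{X}{1+t},\qquad U=V-\frac{X}{1+t}.
\]
A dot will denote $d/d\tau$. For a function $G(\tau,\omega)$, let
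$[G](\tau,\cdot)$ be the density defined by
\[
\int\psi(y)\,[G](\tau,y)\,dy=\int\psi(Y)\,G\,d\mu
\quad\text{for all }\psi\in C_c(\R^2).
\]
The rescaled mass and charge densities are $S=[1]$ and
$\varrho=[\kappa]$, and $|\varrho|\le CS$. The field generated by
$\varrho$ is $\E(\tau,y)=(1+t)E(t,(1+t)y)$, and
\begin{equation}\label{char}
\dot Y=U,\qquad \dot U=-U+\kappa\,\E(\tau,Y).
\end{equation}
Finally, set
\[
K=\frac12\int|U|^2d\mu,\qquad
W=\frac1{4\pi}\int|\E|^2dy=\frac1{4\pi}\int|E|^2dx,\qquad H=K+W .
\]
The first theorem is the planar form of the known identity from
\cite{IR}, \cite{Per} and \cite{DR}.

\begin{theorem}\label{Lyap}
For a solution of (\ref{VP}) with data satisfying (\ref{data}),
\begin{equation}\label{Hdot}
\dot H=-2K .
\end{equation}
In addition $H\le C$, $\int|Y|^2d\mu\le C$,
$\|F_\alpha(t)\|_2^2\le CK$, and $\|\varrho(\tau)\|_2^2\le Ce^{2\tau}$.
\end{theorem}
{\bf Proof:} By neutrality
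$W=-\frac12\iint\log|x-y|\,\varrho(x)\varrho(y)\,dx\,dy$, so
$\dot W=-\int\kappa\,\E(Y)\cdot U\,d\mu$. Together with (\ref{char})
this gives (\ref{Hdot}), and hence $H\le H(0)\le C$. The energy
$\frac12\int|V|^2d\mu+W$ is conserved and $W\ge0$. Thus
$\|X(t)\|_{L^2(\mu)}\le C(1+t)$. For each $R>0$,
\[
F_\alpha\le CR^2+R^{-2}\int\Big|v-\frac{x}{1+t}\Big|^2f_\alpha\,dv .
\]
Optimizing in $R$ and integrating the square gives
$\|F_\alpha\|_2^2\le CK$. The last bound follows from
$\|\varrho\|_2=(1+t)\|\rho\|_2$.
\done

By (\ref{Hdot}), $H$ has a limit and $K$ is integrable in $\tau$. It
remains to show that no energy stays in the field.

Identify $\R^2$ with $\mathbb C$, and write
$\partial=\frac12(\partial_1-i\partial_2)$,
$\bar\partial=\frac12(\partial_1+i\partial_2)$ and
\[
\Cau g(z)=\int\frac{g(y)}{z-y}\,dy,\qquad \Beu=\partial\,\Cau .
\]
Then $\bar\partial\,\Cau g=\pi g$, and $\Beu$ is a multiple of the
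Beurling transform. The function $h=\Cau\varrho$ is the complex
conjugate of $\E$. For a vector field $b$ we put
\[
\Gamma_b(x,y)=\frac{(b(x)-b(y))\cdot(x-y)}{|x-y|^2}.
\]

\begin{theorem}\label{identity}
Under the hypotheses of Theorem \ref{Lyap},
\begin{align}
\partial_\tau h&=-\Beu[\kappa U]-\pi[\kappa\bar U],\label{ht}\\
\tfrac12h^2&=(\partial_\tau+1)\,\Cau[\bar U]+\Beu\big[|U|^2\big]
+\pi\big[\bar U^2\big].\label{h2}
\end{align}
For $b\in C^1_c(\R^2;\R^2)$,
\begin{equation}\label{sym}
\int b(Y)\cdot(\dot U+U)\,d\mu
=\frac12\iint\Gamma_b\big(Y(\omega),Y(\omega')\big)
\kappa(\omega)\kappa(\omega')\,d\mu(\omega)\,d\mu(\omega').
\end{equation}
For $a\in C^2(\R^2)$, $x_0\in\R^2$, $s=\tau-\tau_0>0$ and $y=Y-x_0$,
each particle satisfies
\begin{equation}\label{conf}
\frac{d}{ds}\Big(\frac{\nabla a\cdot U}{s}-\frac{a}{s^2}\Big)
=\frac1s\Big(\nabla a\cdot\dot U+\nabla^2a(U,U)
-\frac{2\nabla a\cdot U}{s}+\frac{2a}{s^2}\Big),
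\end{equation}
where $a$ and its derivatives are evaluated at $y$.
\end{theorem}
{\bf Proof:} The densities in (\ref{ht}) and (\ref{h2}) are velocity
moments of the $f_\alpha$, so they are $C^1$ with compact support.
Differentiating $\int\psi(Y)\kappa\,d\mu$ and $\int\psi(Y)\bar U\,d\mu$
gives
\[
\partial_\tau\varrho+\partial[\kappa U]+\bar\partial[\kappa\bar U]=0,
\qquad
(\partial_\tau+1)[\bar U]+\partial\big[|U|^2\big]
+\bar\partial\big[\bar U^2\big]=\varrho h .
\]
Apply $\Cau$ to both equations. The first becomes (\ref{ht}). The second
becomes (\ref{h2}), because the formula
\[
\frac1{(z-x)(z-y)}=\frac1{x-y}\Big(\frac1{z-x}-\frac1{z-y}\Big)
\]
shows that $h^2=2\,\Cau(\varrho h)$. By (\ref{char}) the left side of
(\ref{sym}) is $\int\varrho\,b\cdot\E\,dy$, and exchanging $\omega$ and
$\omega'$ yields the right side. Finally, (\ref{conf}) is a direct
differentiation.
\done

The relation $h^2=2\,\Cau(\varrho h)$ is the complex form of the Maxwell
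stress tensor, familiar from the theory of vortices \cite{SS}. The
symmetrization in (\ref{sym}) is the one used by Delort \cite{Del}.
Identity (\ref{conf}) is a localized pseudoconformal law.

\section{Decay Estimates}

Let $0<\eps\le1$. We call a time $\tau_0$ \emph{$\eps$-quiet} if
\begin{equation}\label{quiet}
\int_{\tau_0}^{\tau_0+\delta}K\,d\tau\le\eps\delta
\qquad\text{for all }0<\delta\le1 .
\end{equation}
At such a time $K(\tau_0)\le\eps$, and by the Cauchy-Schwarz inequality
\begin{equation}\label{disp}
\int\Big(\int_{\tau_0}^{\tau_0+\delta}|U|\,d\tau\Big)^2d\mu
\le2\eps\delta^2,\qquad 0<\delta\le1 .
\end{equation}
To measure the charge and the field energy at length scale $r$, define
\[
q(x,r)=\int e^{-|x-y|^2/r^2}\varrho(\tau_0,y)\,dy,\qquad
w(r)=\int q(x,r)\,\varrho(\tau_0,x)\,dx .
\]

We need two standard facts from \cite[Chapters II and V]{St}:
\begin{equation}\label{weak}
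\big|\{|\Cau g|>\lambda\}\big|\le C\lambda^{-2}\|g\|_1^2,\qquad
\big|\{|\Beu g|>\lambda\}\big|\le C\lambda^{-1}\|g\|_1 .
\end{equation}
The second holds also for $g$ with values in a separable Hilbert space,
with $|\cdot|$ replaced by the norm of that space.

\begin{theorem}\label{weakL2}
Let $\tau_0$ be $\eps$-quiet. Then
\begin{equation}\label{levels}
\big|\{|\E(\tau_0)|>\lambda\}\big|\le
\begin{cases}
C\eps^{2/3}\lambda^{-2}, & \lambda\ge\eps^{1/6},\\
C\min(\eps\lambda^{-4},\lambda^{-1}), & 0<\lambda\le\eps^{1/6}.
\end{cases}
\end{equation}
Moreover,
\begin{equation}\label{qbound}
|q(x,r)|\le C\eps^{1/3}\qquad\text{for all }x\in\R^2,\ 0<r\le\eps^{1/6}.
\end{equation}
\end{theorem}
{\bf Proof:} Let $0<\delta\le1$. Choose a smooth $\theta\ge0$, supported
in $[\tau_0,\tau_0+\delta]$, with $\int\theta\,d\tau=1$,
$\theta\le C\delta^{-1}$ and $|\dot\theta|\le C\delta^{-2}$. Write
$\langle\cdot\rangle$ for the average against $\theta\,d\tau$. Put
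$h_0=h(\tau_0)$ and $u=h-h_0$. Since
$h_0^2=\langle h^2\rangle-2h_0\langle u\rangle-\langle u^2\rangle$, we
have pointwise
\begin{equation}\label{split}
|h_0|^2\le2|\langle h^2\rangle|+6\langle|u|^2\rangle .
\end{equation}

By (\ref{ht}), $u=-\Beu J-\pi\bar J$, where
$J(\tau)=\int_{\tau_0}^\tau[\kappa U]\,d\tau'$. Regard $J$ as a function
on $\R^2$ with values in $L^2(\theta\,d\tau)$. By (\ref{disp}) its $L^1$
norm is at most $C\delta\eps^{1/2}$. Hence (\ref{weak}) gives
\[
\big|\{\langle|u|^2\rangle>\lambda^2/12\}\big|
\le C\delta\eps^{1/2}\lambda^{-1}.
\]
Next, average (\ref{h2}):
\[
\tfrac12\langle h^2\rangle
=\Cau\int(\theta-\dot\theta)[\bar U]\,d\tau
+\Beu\big\langle[|U|^2]\big\rangle+\pi\big\langle[\bar U^2]\big\rangle .
\]
The function on which $\Cau$ acts has $L^1$ norm at most
$C\eps^{1/2}\delta^{-1}$. The other two averages have $L^1$ norm at most
$C\eps$. From (\ref{weak}) and (\ref{split}) we conclude that
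\[
\big|\{|h_0|>\lambda\}\big|\le C\Big(\frac{\eps}{\delta^2\lambda^4}
+\frac{\eps}{\lambda^2}+\frac{\delta\eps^{1/2}}{\lambda}\Big).
\]
For $\lambda\ge\eps^{1/6}$ take $\delta=\eps^{1/6}/\lambda$, and
otherwise take $\delta=1$. This proves (\ref{levels}) except for the
bound $C\lambda^{-1}$.

For that bound, neutrality gives $zh_0(z)=\Cau(y\varrho)(z)$, and
$\|y\varrho\|_1\le C$ by Theorem \ref{Lyap}. If $|h_0(z)|>\lambda$, then
$|z|\le\lambda^{-1/2}$ or $|\Cau(y\varrho)(z)|>\lambda^{1/2}$. Both sets
have measure at most $C\lambda^{-1}$.

Integrating (\ref{levels}) yields
\begin{equation}\label{tail}
\int_{|\E(\tau_0)|>\lambda}|\E(\tau_0)|\,dy\le C\eps^{2/3}\lambda^{-1},
\qquad\lambda\ge\eps^{1/6}.
\end{equation}
Since $\operatorname{div}\E=2\pi\varrho$, an integration by parts gives
$|q(x,r)|\le C(r\lambda+r^{-1}\eps^{2/3}\lambda^{-1})$ for these
$\lambda$. The choice $\lambda=\eps^{1/3}/r$ proves (\ref{qbound}).
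\done

Theorem \ref{weakL2} does not by itself make $W$ small. About $\tau$
dyadic scales contribute to $W$, while (\ref{Hdot}) only provides quiet
times with $\eps$ of order $1/\tau$. The next theorem gives a bound at
each scale that can be summed. It is important that the constant in
front of $\beta\eps$ does not depend on $\beta$.

\begin{theorem}\label{scale}
For $0<\beta\le1/10$ there is $T_\beta$, depending only on $\beta$, with
the following property. Let $T\ge T_\beta$ and $T^{-3/2}\le\eps\le1$,
and let $\tau_0$ be $\eps$-quiet. Then there is a function
$\sigma(r)\ge0$ such that
\begin{equation}\label{sigma}
\int_0^\infty\sigma(r)\,\frac{dr}{r}\le C\log^2T
\end{equation}
and, for $0<r\le1/T$,
\begin{equation}\label{wbound}
w(r)\le C\beta\eps+C_\beta\big(\eps^{2/3}\sigma(r)^{1/2}
+\eps^{1/3}\sigma(r)+r+T^{-2}\big).
\end{equation}
\end{theorem}
{\bf Proof:} Set
\[
L=T^2,\qquad A=e^{1/\beta},\qquad \Lambda=A\eps^{-1/3}.
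\]
Since $\Lambda\le AT^{1/2}$, we can choose $T_\beta$ so that
$L\ge16A\Lambda$.

\medskip\noindent
\emph{Step 1. The distribution of mass at time $\tau_0$.} Let $M(x,r)$
be the integral of $S(\tau_0)$ over the ball $B(x,r)$. Divide the plane
into the three sets
\begin{gather*}
Z_r=\{x: M(x,Lr)<1/L\},\\
P_r=\{x: M(x,r/L)\ge1/L,\ M(x,Lr)\le\tfrac32M(x,r/L)\},\\
D_r=\R^2\setminus(Z_r\cup P_r),
\end{gather*}
and define $\sigma(r)=\int_{D_r}S(\tau_0,x)\,dx$.

Fix $x$. The set of $r$ with $M(x,r/L)<1/L\le M(x,Lr)$ has
$dr/r$-measure at most $2\log L$. For any other $r$ with $x\in D_r$, the
nondecreasing function $\ell(r)=\log\max(M(x,r),1/L)$ satisfies
$\ell(Lr)-\ell(r/L)\ge\log\frac32$. But
\[
\int_0^\infty\big(\ell(Lr)-\ell(r/L)\big)\frac{dr}{r}
=2\log L\,\big(\ell(\infty)-\ell(0)\big)\le C\log^2L .
\]
So $\{r:x\in D_r\}$ has $dr/r$-measure at most $C\log^2T$. Integration
against $S(\tau_0,x)\,dx$ proves (\ref{sigma}).

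Now fix $r\le1/T$ and write $\sigma=\sigma(r)$. Any two points
$x,x'\in P_r$ satisfy $|x-x'|<2r/L$ or $|x-x'|>Lr/2$. Otherwise
$B(x,r/L)$ and $B(x',r/L)$ would be disjoint and contained in both
$B(x,Lr)$ and $B(x',Lr)$. The sum of their masses would then be at most
$\frac32$ times the smaller one, which is impossible.

Choose a maximal family of points $x_i\in P_r$ with mutual distances
greater than $Lr/2$. It is finite, and the balls $B_i=B(x_i,Lr/4)$ are
disjoint. The set $P_r$ is the union of the \emph{cores}
$P_i=P_r\cap B_i$, and $P_i\subset B(x_i,2r/L)$. For $x\in B_i$ the ball
$B(x,Lr)$ contains $B(x_i,r/L)$, so $B_i\setminus P_i\subset D_r$. Put
\[
Q_i=\int_{P_i}\varrho(\tau_0)\,dx,\qquad
\sigma_i=\int_{B_i\setminus P_i}S(\tau_0)\,dx,\qquad
I=\{i:\sigma_i\le\eps^{1/3}\}.
\]
Then $\sum|Q_i|\le C$ and $\sum\sigma_i\le\sigma$.

Since $r\le\eps^{1/6}$, (\ref{qbound}) gives $|q|\le C\eps^{1/3}$
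everywhere. From the definition of $q$ we also have
\begin{gather*}
|q(x,r)|\le C/L\ \text{ on }Z_r,\qquad
|q(x,r)-q(x_i,r)|\le C/L\ \text{ on }P_i,\\
|q(x_i,r)-Q_i|\le C(\sigma_i+1/L).
\end{gather*}
It follows that
\[
w(r)\le\sum_i|Q_i|\,|q(x_i,r)|+C(\eps^{1/3}\sigma+1/L).
\]
If $i\notin I$, then $|Q_i|\le C\sigma_i$, and the $i$th term is at most
$C\eps^{1/3}\sigma_i$. If $i\in I$, it is at most
$2Q_i^2+C\eps^{1/3}\sigma_i+C|Q_i|/L$. Therefore
\begin{equation}\label{static}
w(r)\le2\sum_{i\in I}Q_i^2+C(\eps^{1/3}\sigma+1/L).
\end{equation}
From now on all sums are over $I$.

\medskip\noindent
\emph{Step 2. The multiplier.} Let $\chi$ be smooth and nonincreasing,
equal to $1$ on $[0,r]$ and to $0$ on $[Ar,\infty)$, with
$\xi|\chi'(\xi)|\le2\beta$. Define
\[
a(y)=\int_0^{|y|}\xi\chi(\xi)\,d\xi,\qquad b_i(x)=\nabla a(x-x_i).
\]
With $\chi=\chi(|y|)$, we have $\nabla a=\chi y$ and
\begin{equation}\label{aprop}
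\chi|y|^2\le2a\le|y|^2,\qquad
(\chi-2\beta)|U|^2\le\nabla^2a(U,U)\le\chi|U|^2 .
\end{equation}
In particular $|b_i|\le Ar$ and $|\nabla b_i|\le1$. The $b_i$ have
disjoint supports. Let
\[
\F(\tau)=\sum_i\int b_i(Y)\cdot(\dot U+U)\,d\mu .
\]
We estimate $\F$ on $[\tau_0,\tau_0+\delta]$, where
\[
\delta=\frac{r}{\Lambda\eps^{1/2}}\le1 .
\]
Put $d(\omega)=\int_{\tau_0}^{\tau_0+\delta}|U|\,d\tau$. By
(\ref{disp}),
\begin{equation}\label{d2}
\int d^2\,d\mu\le2r^2\Lambda^{-2}.
\end{equation}
Let $\Omega_i=\{\omega:Y(\tau_0,\omega)\in P_i\}$.

\medskip\noindent
\emph{Step 3. A lower bound for $\F$.} The kernel
$\Gamma_i=\Gamma_{b_i}$ has three properties:
\begin{itemize}
\item[(a)] $|\Gamma_i|\le1$, and $\Gamma_i(x,y)=1$ if
$x,y\in B(x_i,r)$.
\item[(b)] If $|x-x_i|\le r/2$, then
$|\Gamma_i(x,y)-\Gamma_i(x_i,y)|\le C|x-x_i|/r$.
\item[(c)] If $|y-x_i|\ge Lr/8$, then $|\Gamma_i(x,y)|\le16A/L$, and
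$\Gamma_i(x,y)=0$ unless $|x-x_i|\le Ar$.
\end{itemize}
Properties (a) and (c) are immediate. Property (b) follows from (a) when
$|y-x_i|<r$, and from $|\nabla_x\Gamma_i|\le C/|x-y|$ otherwise.

The set $\Phi=\{d>r/4\}$ has $\mu(\Phi)\le32\Lambda^{-2}$ by (\ref{d2}).
Fix $\tau\in[\tau_0,\tau_0+\delta]$ and put
\[
\Omega_i'=\Omega_i\setminus\Phi,\qquad
\Omega_i''=\{\omega\notin\Omega_i':|Y(\tau,\omega)-x_i|<Lr/8\},
\]
\[
Q_i'=\int_{\Omega_i'}\kappa\,d\mu,\qquad n_i=\mu(\Omega_i''),\qquad
l_i=\frac1r\int_{\Omega_i'}|Y-x_i|\,d\mu .
\]
Particles in $\Omega_i'$ lie in $B(x_i,r/2)$ at time $\tau$. Particles
in $\Omega_i''\setminus\Phi$ were in $B_i\setminus P_i$ at time
$\tau_0$, so $n_i\le\sigma_i+\mu(\Omega_i''\cap\Phi)$. The sets
$\Omega_i''$ are disjoint. Using (\ref{d2}) and the definition of $I$,
we obtain
\begin{gather*}
\sum n_i\le\sigma+C\Lambda^{-2},\qquad
\sum n_i^2\le2\eps^{1/3}\sigma+C\Lambda^{-4},\\
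\sum l_i\le C\Lambda^{-1},\qquad \sum|Q_i-Q_i'|\le C\Lambda^{-2}.
\end{gather*}

Now split the double integral in (\ref{sym}) with $b=b_i$. By (a),
$\Omega_i'\times\Omega_i'$ contributes exactly $(Q_i')^2$, and
$\Omega_i''\times\Omega_i''$ contributes at most $Cn_i^2$ in absolute
value. By (a) and (b), the mixed pairs contribute at most
$C(|Q_i'|+l_i)n_i$. By (c), all remaining pairs contribute at most
$CA/L$ after summation in $i$. Hence
\[
2\F(\tau)\ge\tfrac12\sum(Q_i')^2-C\sum(n_i^2+n_il_i)-CA/L .
\]
Since $\Lambda^{-1}\le\eps^{1/3}$ and
$\Lambda^{-3}=\eps A^{-3}\le\beta\eps$, this gives
\begin{equation}\label{lower}
\sum Q_i^2\le8\F(\tau)+C\big(\beta\eps+\eps^{1/3}\sigma+A/L\big),
\qquad\tau_0\le\tau\le\tau_0+\delta .
\end{equation}

\medskip\noindent
\emph{Step 4. An upper bound for an average of $\F$.} Let
$s=\tau-\tau_0$. Choose a smooth $\varphi(s)$ with $0\le\varphi\le1$,
supported in $[\delta/A,\delta]$, equal to $1$ on $[2\delta/A,\delta/2]$,
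and with $|\varphi'|\le C/s$. Applying (\ref{quiet}) on dyadic intervals,
we find
\begin{equation}\label{phi}
\begin{gathered}
\frac1{2\beta}\le\int\frac{\varphi}{s}\,ds\le\frac1\beta,\qquad
\int|\varphi'|\,ds\le C,\\
\int\frac{\varphi}{s}K\,ds\le\frac{C\eps}{\beta},\qquad
\int|\varphi'|K\,ds\le C\eps .
\end{gathered}
\end{equation}
We claim that
\begin{equation}\label{upper}
\int\frac{\varphi}{s}\,\F\,ds\le
C\eps+C_\beta\big(\eps^{2/3}\sigma^{1/2}+r+1/L\big).
\end{equation}
The terms $b_i\cdot U$ in $\F$ contribute at most $C_\beta r$, because
$\sum|b_i|\le Ar$ and $K\le C$. For the terms $b_i\cdot\dot U$ there are
two cases.

Suppose first that $\omega\in\Omega_i$, and let $y=Y-x_i$. By
(\ref{aprop}),
\[
\nabla^2a(U,U)-\frac{2\nabla a\cdot U}{s}+\frac{2a}{s^2}
\ge\chi\Big|U-\frac ys\Big|^2-2\beta|U|^2\ge-2\beta|U|^2 .
\]
Multiplying (\ref{conf}) by $\varphi$ and integrating, we get
\[
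\int\frac{\varphi}{s}\,b_i(Y)\cdot\dot U\,ds
\le2\beta\int\frac{\varphi}{s}|U|^2ds
+\int|\varphi'|\Big(|U|^2+\frac{|y|^2}{s^2}\Big)ds .
\]
On the support of $\varphi$ we have
$s\eps^{1/2}\ge r/(A\Lambda)\ge r/L$. So (\ref{disp}) gives
\[
\sum_i\int_{\Omega_i}|Y-x_i|^2d\mu\le C\big(s^2\eps+r^2L^{-2}\big)
\le Cs^2\eps .
\]
By (\ref{phi}), the total contribution of this case is at most $C\eps$.

Suppose next that $\omega\notin\Omega_i$. An integration by parts and
(\ref{aprop}) give
\[
\int\frac{\varphi}{s}\,b_i(Y)\cdot\dot U\,ds
\le\int_{\delta/A}^{\delta}\Big(2\beta\frac{\varphi}{s}|U|^2
+\frac{C_\beta r}{\delta^2}|U|\Big)\mathbf 1_{\{|Y-x_i|\le Ar\}}\,ds .
\]
At each time a particle lies in at most one of the balls
$\{|x-x_i|\le Ar\}$. So the first term contributes at most $C\eps$ in
total. If the indicator is nonzero at some time, then either
$Y(\tau_0,\omega)\in D_r$ or $d(\omega)\ge Lr/8$. By (\ref{d2}), the set
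of all such labels has measure at most $\sigma+C(L\Lambda)^{-2}$. By the
Cauchy-Schwarz inequality and (\ref{d2}), the second term contributes at
most
\[
\frac{C_\beta r}{\delta^2}\cdot\frac r\Lambda
\Big(\sigma^{1/2}+\frac1{L\Lambda}\Big)
=C_\beta\Lambda\eps\Big(\sigma^{1/2}+\frac1{L\Lambda}\Big).
\]
Since $\Lambda\eps=A\eps^{2/3}$, this proves (\ref{upper}).

To finish, average (\ref{lower}) against $\varphi\,ds/s$, whose total
mass is at least $1/(2\beta)$. By (\ref{upper}),
\[
\sum Q_i^2\le C\beta\eps+C_\beta\big(\eps^{2/3}\sigma^{1/2}
+\eps^{1/3}\sigma+r+1/L\big).
\]
Substituting this into (\ref{static}) gives (\ref{wbound}).
\done

\section{Time Decay of the Electric Field}

We now combine Theorems \ref{weakL2} and \ref{scale} with (\ref{Hdot}).
For $t\ge16$ write
\[
\gamma(t)=\frac{(\log\log t)^3}{(\log t)^{1/2}} .
\]

\begin{theorem}\label{main}
Every solution of (\ref{VP}) with data satisfying (\ref{data}) obeys
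\[
\int|E(t,x)|^2dx+\sum_\alpha\iint\Big|v-\frac{x}{1+t}\Big|^2
f_\alpha(t,x,v)\,dv\,dx\le C\gamma(t),\qquad t\ge16 .
\]
\end{theorem}
{\bf Proof:} We must show that $H(\tau)\le C\tau^{-1/2}\log^3\tau$ for
large $\tau$. Let $0<\beta\le1/10$, let $T\ge T_\beta$, and put
\[
\eps=\frac{8\,\big(H(T)-H(2T)\big)}{T}+T^{-3/2}.
\]
Since $H\le C$, we have $\eps\le1$ once $T\ge C$. By (\ref{Hdot}),
$\int_T^{2T}K\,d\tau\le\eps T/16$. By the Hardy-Littlewood maximal
inequality, the times in $[T,2T-1]$ that are not $\eps$-quiet form a set
of measure at most $T/8$. So there is an $\eps$-quiet time
$\tau_0\in[T,2T-1]$. All quantities below are taken at this time.

Plancherel's theorem gives
\[
w(r)=\frac{r^2}{4\pi}\int e^{-r^2|\xi|^2/4}|\hat\varrho(\xi)|^2d\xi,
\qquad
\int_{r_1}^\infty w(r)\frac{dr}{r}
=\frac1{2\pi}\big\|e^{r_1^2\Delta/8}\E\big\|_2^2 .
\]
In particular $2W=\int_0^\infty w(r)\,dr/r$. We split this integral at
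$r=e^{-3T}$ and at $r=1/T$.

For the small scales, Theorem \ref{Lyap} gives
$w(r)\le\pi r^2\|\varrho\|_2^2\le Cr^2e^{4T}$. Their contribution is at
most $Ce^{-2T}$.

For the large scales, let $\lambda_1=T\eps^{1/3}$, so that
$1\le\lambda_1\eps^{-1/6}\le T$. Write $\E=\E_1+\E_2$, where
$\E_1=\E\,\mathbf 1_{\{|\E|\le\lambda_1\}}$. By (\ref{levels}) and
(\ref{tail}),
\[
\|\E_1\|_2^2\le C\big(\eps^{1/3}+\eps^{2/3}\log T\big),\qquad
\|\E_2\|_1\le C\eps^{1/3}/T .
\]
For $r_1=1/T$, the operator $e^{r_1^2\Delta/8}$ is a contraction on
$L^2$ and maps $L^1$ to $L^2$ with norm at most $CT$. Hence the large
scales contribute at most $C\eps^{1/3}\log T$.

The remaining range has $dr/r$-measure at most $3T$. We integrate
(\ref{wbound}) over it, using (\ref{sigma}) and the Cauchy-Schwarz
inequality. Adding the three parts and $K\le\eps$, we obtain for
$T\ge1/\beta$
\[
H(\tau_0)\le C\beta T\eps+C_\beta\big(\eps^{2/3}T^{1/2}\log T
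+\eps^{1/3}\log^2T+T^{-1}\big).
\]
Let $\eta=T^{-1/2}\log^3T$. Then
\[
\eps^{2/3}T^{1/2}\log T=(T\eps)^{2/3}\eta^{1/3},\qquad
\eps^{1/3}\log^2T=(T\eps)^{1/3}\eta^{2/3}.
\]
By Young's inequality and the monotonicity of $H$,
\[
H(2T)\le H(\tau_0)\le C\beta T\eps+C_\beta\eta
\le8C\beta H(T)+C_\beta\eta .
\]
Now fix $\beta$ so that $8C\beta\le1/2$. The function
$\Psi(T)=T^{1/2}(\log T)^{-3}H(T)$ then satisfies
\[
\Psi(2T)\le2^{-1/2}\Psi(T)+C\qquad\text{for }T\ge C .
\]
Since $H\le C$, iteration shows that $\Psi\le C$ on $[2,\infty)$.
\done

The next result lists some consequences. Its last assertion says that
the plasma becomes neutral in velocity space, even if oppositely charged
species start with disjoint velocity supports.

\begin{theorem}\label{conseq}
Under the hypotheses of Theorem \ref{main}, the kinetic energy converges
to the total energy as $t\to\infty$. For $t\ge16$, $2\le p<\infty$ and
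$R>0$,
\[
\|E(t)\|_p\le C_p\,\gamma(t)^{1/2},\qquad
\sup_{x_0}\int_{|x-x_0|<R}F_\alpha(t,x)\,dx\le CR\,\gamma(t)^{1/2}.
\]
For every $\psi\in C^1_c(\R^2)$,
\[
\Big|\sum_\alpha e_\alpha\iint\psi(v)f_\alpha(t,x,v)\,dv\,dx\Big|
\le C\big(\|\nabla\psi\|_2+\|\nabla\psi\|_\infty\big)\gamma(t)^{1/2}.
\]
\end{theorem}
{\bf Proof:} The first statement follows from conservation of energy and
$W\to0$. Theorems \ref{Lyap} and \ref{main} give
$\|F_\alpha\|_2^2\le C\gamma$, which bounds the local charges. Since
$\|\nabla E\|_2=2\pi\|\rho\|_2$, they also give
$\|E\|_{H^1}^2\le C\gamma$, and Sobolev's inequality bounds $\|E\|_p$.

The last sum equals $\int\kappa\,\psi(Y+U)\,d\mu$. This differs by at
most $C\|\nabla\psi\|_\infty K^{1/2}$ from
\[
\int\psi\varrho\,dy=-\frac1{2\pi}\int\nabla\psi\cdot\E\,dy,
\]
which is at most $C\|\nabla\psi\|_2W^{1/2}$ in absolute value.
\done

Our last theorem shows that $\gamma(t)$ cannot be replaced by a negative
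power of $t$, or by $(\log t)^{-k}$ with $k>2$.

\begin{theorem}\label{slow}
Take two species with unit masses and charges $\pm1$, and let $R_0=5$.
There is $c>0$ such that, for every $t\ge2$, some smooth data satisfying
(\ref{data}) produce a solution with
\[
\int|E(t,x)|^2dx\ge c\,(\log t)^{-2}.
\]
\end{theorem}
{\bf Proof:} Fix a nonzero $\psi\in C_c^\infty(B(0,1))$ with
$0\le\psi\le1$, and let $x_*=(2,0)$. For $0<\nu\le1$ take
\[
f_\pm(0,x,v)=\psi(x\mp x_*)\,\psi\Big(\frac{v-x}{\sqrt\nu}\Big).
\]
The total mass is at most $C\nu$, and $H(0)\le C\nu^2$. Fix
$\zeta\in C_c^\infty(\R^2)$ equal to $1$ on $B(x_*,1)$ and to $0$ on
$B(-x_*,1)$. Then $\int\zeta\varrho(0)\,dy=c_1\nu$, where
$c_1=(\int\psi)^2$. By (\ref{Hdot}) and the Cauchy-Schwarz inequality,
\[
\Big|\int\zeta\big(\varrho(\tau)-\varrho(0)\big)dy\Big|
\le C\int_0^\tau\!\int|U|\,d\mu\,d\tau'
\le C\big(\nu\tau H(0)\big)^{1/2}\le C\nu(\nu\tau)^{1/2}.
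\]
Given $t\ge2$, choose $\nu=c_2/\tau$ with $c_2$ small. Then
\[
\tfrac12c_1\nu\le\int\zeta\varrho(\tau)\,dy\le C\|\E(\tau)\|_2
=C\|E(t)\|_2,
\]
and the result follows.
\done

\noindent\underline{\textbf{Remarks:}}

\medskip\noindent\textbf{1.} Theorems \ref{main} and \ref{slow} place the
best uniform power of $1/\log t$ between $1/2$ and $2$. We have not
determined it. The data in Theorem \ref{slow} depend on $t$, so that
theorem does not exhibit a single slowly decaying solution.

\medskip\noindent\textbf{2.} The space $H^1(\R^2)$ just fails to embed in
$L^\infty$, and we have not proved that $\|E(t)\|_\infty\to0$.

\medskip\noindent\textbf{3.} In three dimensions the distribution of
charge in velocity converges, for small data, to a limit that need not
vanish even when the total charge is zero; see \cite{Pan} and
\cite{MPB}. By Theorem \ref{conseq} this never happens in the plane.

\medskip\noindent\textbf{4.} The identities (\ref{h2}) and (\ref{sym})
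involve the total momentum and not that of each species. This is why the
number of species, their charges and their masses are unrestricted.

\end{document}
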